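\documentclass[11pt]{article}
\usepackage[top=1in,bottom=1in,right=.8in,left=.8in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Val}{\mathrm{Val}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}

\title{Sparse Adversarial Perturbations of Opinion Dynamics:\\ Nearly Tight Approximation Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
An adversary takes over $k$ of the $n$ accounts in a social network and resets their opinions, aiming to create as much discord as possible under the Friedkin-Johnsen dynamics. This problem is $\mathsf{NP}$-hard, and good approximations were known only when $k$ is a constant fraction of $n$.

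We determine its approximability up to a doubly logarithmic factor. For every weighted undirected network, every $k$, and all initial opinions, we give a polynomial-time $O(\log(n/k)\log\log(n/k))$-approximation, both for disagreement and for the polarization-disagreement index. The attack is computed from the network alone, without observing any opinion. Under the Small-Set Expansion Hypothesis, a factor of $\Omega(\log(n/k))$ is unavoidable. Under the same hypothesis polarization is strictly harder: a factor of $\Omega(\log^2(n/k))$ is unavoidable, and we achieve $O(\log^2(n/k)\log n)$. Finally, we show how a defender can strengthen edges so as to approximately minimize the polarization-disagreement index of the worst $k$-account attack.
\end{abstract}

\section{Introduction}

Many campaigns against online communities try to divide people and have little interest in persuading them. Gaitonde, Kleinberg, and Tardos \cite{gkt} and, independently, Chen and R\'acz \cite{cr} modeled such campaigns in the Friedkin-Johnsen dynamics \cite{fj}. An adversary alters the internal opinions of the nodes, the network averages them, and the discord that survives is measured. Gaitonde, Kleinberg, and Tardos asked which networks are vulnerable, how an adversary should spend a limited budget, and how a network should be defended. When the budget is a Euclidean norm, they showed that the best attack is an eigenvector of the graph Laplacian.\\

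\textbf{A Budget of Accounts.} An eigenvector attack typically nudges everyone a little. An adversary who buys or hijacks accounts controls a few people completely, and has no direct effect on the rest. Both \cite{gkt} and \cite{cr} consider this sparse adversary, and bound the damage that $k$ accounts can do. These bounds do not say which accounts to take, and on a given network they can be far from the truth.

The resulting optimization problem looks difficult. It asks for the maximum of a positive semidefinite quadratic form over $k$-sparse vectors in a cube. For a general form, the natural algorithms lose a factor of $\min\{k,(n/k)^2\}$. Tu, Neumann, and Gionis \cite{tng} proved $\mathsf{NP}$-hardness for disagreement and gave a constant-factor approximation in the regime $k=\Omega(n)$. For $k=\sqrt n$, say, we know of no earlier guarantee better than a power of $n$. We show that the quadratic forms arising from opinion dynamics are far more tractable than this suggests.

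\subsection{Our Results}

Throughout, $K=\lceil\log_2(2n/k)\rceil$.\\

\textbf{Finding the Attack.} In Section \ref{sec:attack} we give a randomized polynomial-time $O(K\log 2K)$-approximation for disagreement and for the polarization-disagreement index, and an $O(K^2\log n)$-approximation for polarization. Nothing is assumed about the network or the initial opinions, and the algorithm never reads the opinions. It rounds a convex program, whose value also bounds the power of every $k$-account attack on a network at consensus.

The main obstacle is that an optimal attack can draw its value from $K$ scales at once, since the attacked accounts influence nested neighborhoods of sizes $k,2k,4k,\ldots$. Concentrating on one scale costs a factor of $K$. Rounding a vector solution to a small set ordinarily costs another factor of $K$. We show that these two losses nearly exclude each other. The larger neighborhoods, which are discarded in the first step, supply cheap cuts for the second.\\

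\textbf{Hardness.} In Section \ref{sec:hard} we show that, under the Small-Set Expansion Hypothesis, no polynomial-time algorithm achieves $o(K)$ for the first two objectives or $o(K^2)$ for polarization. So the first algorithm is optimal up to a factor $O(\log K)$, and polarization is the harder objective.\\

\textbf{Network Defense.} In Section \ref{sec:defense} a defender adds edge weight, subject to a budget, before the adversary moves. For the polarization-disagreement index we approximate the defender's min-max problem within $O(K\log 2K)$.

\subsection{Related Work}

The objectives are those of Musco, Musco, and Tsourakakis \cite{mmt}, who minimize the polarization-disagreement index for known opinions. The closest earlier work is that of Tu, Neumann, and Gionis \cite{tng}, who introduced adversaries that see only the network. Their adversary moves the chosen accounts to a single extreme, and their guarantee needs $k=\Omega(n)$ and a small initial discord. Our adversary may use both extremes, as in \cite{cr}, and needs neither assumption. A separate line of work maximizes the average opinion \cite{gtt}, recently also under uncertainty about internal opinions \cite{tptt}. That objective is linear in the opinions. The analogous problem for arbitrary matrices and a Euclidean budget is sparse principal component analysis, for which Chan, Papailiopoulos, and Rubinstein \cite{cpr} give an $n^{1/3}$-approximation and rule out constant factors under Small-Set Expansion.

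Our methods are closest to those of Raghavendra, Steurer, and Tetali \cite{rstet}. They approximate the least Rayleigh quotient of a vector with small support within a logarithmic factor, using Gaussian rounding of a semidefinite program. Our rounding descends from theirs and from orthogonal separators \cite{cmm}. Their theorem does not apply directly here, because the network's response to a sparse attack is not sparse, and because disagreement is not monotone in the eigenvalues. We also use Maz'ya's method of cutting a function into level slabs \cite{mazya}, Riesz's rising sun argument, and the projection argument of Rietz as presented in \cite{an}. The hardness result rests on a theorem of Raghavendra, Steurer, and Tulsiani \cite{rstul}.

\section{Preliminaries}

\textbf{Notation and Background.} Let $G$ be an undirected graph on $n\ge2$ nodes with nonnegative edge weights and Laplacian $L$. We write $a\lesssim b$ if $a\le Cb$ for an absolute constant $C$, and $\|\cdot\|$ for the Euclidean or operator norm. Let $\Pi=\one\one^T/n$. For a vector $g$, let $g_\pm$ be its positive and negative parts. For $a\le b$, define the slab
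\[
[g]_a^b=\min\{\max\{g,a\},b\}-a .
\]
Any Laplacian $N$ satisfies $g^TNg=\sum_{x<y}c_{xy}(g_x-g_y)^2$ with $c_{xy}\ge0$, so applying a $1$-Lipschitz function to the entries of $g$ cannot increase this form. The matrices $(I+N)^{-1}$ and $e^{-uN}$, for $u\geq 0$, are symmetric and stochastic.\\

\noindent\textbf{Friedkin-Johnsen Dynamics.} Each node repeatedly averages its internal opinion with the expressed opinions of its neighbors. From internal opinions $s$, the expressed opinions converge to $Ps$, where $P=(I+L)^{-1}$. Each objective has the form $s^T\Sigma s$ with $\Sigma\succeq0$. We attach to it a symmetric stochastic matrix $W$, a Laplacian $N$, and an exponent $p$:
\[
\begin{array}{l|cccc}
 & \Sigma & W & N & p\\ \hline
\text{disagreement} & PLP=P-P^2 & P & L & 1\\
\text{polarization-disagreement} & P-\Pi & \Pi & L+I-\Pi & 1\\
\text{polarization} & P^2-\Pi & \Pi & L+I-\Pi & 2
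\end{array}
\]
Let $M=I-W$, which is also a Laplacian, and put $\cD(g)=g^TMg$ and $\cE(g)=g^TNg$. In every row the matrices commute, $0\preceq W\preceq I$, and $M\preceq N\preceq(1+\|L\|)M$.

\begin{lem}\label{lem:tangent}
For all $g\in\mathbb{R}^n$ and $t>0$, we have $g^T\Sigma g\ge (p+1)t^p\cD(g)-pt^{p+1}\cE(g)$.
\end{lem}
\begin{proof}
All three matrices annihilate $\one$. Take a unit eigenvector of $L$ orthogonal to $\one$ with eigenvalue $\lambda$, and let $x=1+\lambda$. In the three rows, the left side minus the right side equals $\lambda(1/x-t)^2$, $x(1/x-t)^2$, and $(1+2tx)(1/x-t)^2$, respectively.
\end{proof}

\noindent\textbf{The Sparse Adversary.} Given $s^0\in[0,1]^n$ and an integer $1\le k\le n$, the problem of \cite{cr,gkt} is
\[
\OPT(s^0)=\max\{s^T\Sigma s:\ s\in[0,1]^n,\ \|s-s^0\|_0\le k\}.
\]
Let $\cB=\{s:\|s\|_\infty\le1,\ \|s\|_1\le k\}$ and $A=\max_{s\in\cB}s^T\Sigma s$. By convexity, $A$ is attained at a \emph{sparse attack}, meaning a vector in $\{-1,0,1\}^n$ with at most $k$ nonzero entries. Splitting it into positive and negative parts gives $\OPT(0)\le A\le4\,\OPT(0)$. Approximating $A$ suffices for all initial opinions at once.

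\begin{lem}\label{lem:oblivious}
Let $\delta$ be a sparse attack with $\delta^T\Sigma\delta\ge A/\rho$, where $\rho\geq 1$. Given $s^0$, let $s^\pm$ equal $(1\pm\delta_x)/2$ on $\supp\delta$ and equal $s^0$ elsewhere. Then the average of the objective values of $s^+$ and $s^-$ is at least $\OPT(s^0)/(18\rho)$.
\end{lem}
\begin{proof}
Let $m=(s^++s^-)/2$. The average is $m^T\Sigma m+\delta^T\Sigma\delta/4$. Any feasible $s$ has $s-s^0\in\cB$, and $2(s^0-m)\in\cB$. The triangle inequality for the seminorm defined by $\Sigma$ gives $\OPT(s^0)\le(\sqrt{m^T\Sigma m}+\frac32\sqrt A)^2\le2m^T\Sigma m+\frac92A$.
\end{proof}

\section{Adversarial Optimization with a Sparsity Constraint}\label{sec:attack}

This section proves our main result.\footnote{As in \cite{gkt}, we set aside questions of numerical precision. It is enough to solve the convex program below within a factor of two.}

\begin{thm}\label{thm:main}
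There is a randomized polynomial-time algorithm that, given $G$, $k$, and one of the three objectives, returns with high probability a sparse attack $\delta$ with $\delta^T\Sigma\delta\ge A/\rho$. Here
\[
\rho=O(K\log 2K)
\]
for disagreement and polarization-disagreement, and $\rho=O(K^2\log n)$ for polarization. Consequently, for every $s^0\in[0,1]^n$, resetting the accounts in $\supp\delta$ to $(1\pm\delta_x)/2$, with one fair random sign, achieves expected value at least $\OPT(s^0)/(18\rho)$.
\end{thm}

We assume $A>0$. The theorem follows from Propositions \ref{prop:round}, \ref{prop:dis}, and \ref{prop:pol}, together with Lemma \ref{lem:oblivious}.

\subsection{A Convex Program}

Let $\mathcal T$ be the set of powers of two in $[2^{-20}n^{-3}(1+\|L\|)^{-1},1]$. A \emph{block} is a pair $\beta=(i,t)$ with $0\le i\le K$ and $t\in\mathcal T$, and its \emph{amplitude} is $\alpha_\beta=2^{-i}$. The block has $n\times n$ matrix variables $X^{\beta,j}\succeq0$ for $0\le j\le K-i$. We maximize
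\begin{equation}\label{eq:obj}
\sum_{\beta=(i,t)}\alpha_\beta^2\Big((p+1)t^p\Tr(MX^{\beta,0})-pt^{p+1}\sum_{j}\Tr(NX^{\beta,j})\Big)
\end{equation}
subject to the following constraints, for all $\beta=(i,t)$, $j$, and $x$:
\begin{gather}
X^{\beta,0}_{xx}\le X^{\beta,j}_{xx},\qquad \sum_y\frac{(X^{\beta,j}_{xy})^2}{X^{\beta,j}_{yy}}\le2^{i+j}k\,X^{\beta,j}_{xx},\label{eq:cone}\\
\sum_\beta\alpha_\beta X^{\beta,j}_{xx}\le1,\qquad\sum_\beta\alpha_\beta\Tr X^{\beta,0}\le k.\label{eq:pack}
\end{gather}
Terms with a zero denominator, and matrices that a block does not have, are omitted. The function $a^2/b$ is convex and homogeneous, so (\ref{eq:cone}) defines a convex cone. The program is thus convex, with a bounded feasible region and polynomial size. Let $\Val$ be its optimum.

The intended solutions are nonnegative combinations of tuples $X^{\beta,j}=\psi_j\psi_j^T$ in which
\begin{equation}\label{eq:intended}
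0\le\psi_0\le\psi_j\qquad\text{and}\qquad|\supp\psi_j|\le2^{i+j}k .
\end{equation}
Every such tuple satisfies (\ref{eq:cone}). One should think of $\alpha_\beta\psi_0$ as a fractional attack on $2^ik$ nodes, whose value is estimated by Lemma \ref{lem:tangent}. The $\psi_j$ are progressively wider envelopes around it, which the rounding uses to keep the attack small.

\subsection{Rounding}

We first turn one block into a measure on bounded vectors. Write $d_j(x,y)^2=X^j_{xx}+X^j_{yy}-2X^j_{xy}$.

\begin{lem}\label{lem:block}
Let $X^0,\ldots,X^{K-i}\succeq 0$ satisfy (\ref{eq:cone}). There is a measure $\nu$ on nonzero vectors $g\in[0,1]^n$, of total mass at most $6\Tr X^0$, such that for all $x,y$,
\begin{gather}
\int g_x\,d\nu=2X^0_{xx},\qquad\int\|g\|_1^2\,d\nu\le6\cdot2^ik\Tr X^0,\label{eq:size}\\
\frac13d_0(x,y)^2\le\int(g_x-g_y)^2\,d\nu\le12\sum_jd_j(x,y)^2.\label{eq:dist}
\end{gather}
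A Poisson process of intensity $\nu$ can be sampled in expected time polynomial in $n$ and $\Tr X^0$.
\end{lem}
\begin{proof}
Let $r_x=(X^0_{xx})^{1/2}$. If $r_x>0$, then $X^j_{xx}>0$ for all $j$. For such $x$, take a Gram decomposition of $X^j$ and let $\theta^j_x$ be the normalized vector of $x$. Put $c_j(x,y)=\langle\theta^j_x,\theta^j_y\rangle$, and let $\Theta_x=2(\theta^0_x,\ldots,\theta^{K-i}_x)$ be the concatenation. For a standard Gaussian vector $\gamma$, define
\[
Y_x=r_x\exp\big(\langle\gamma,\Theta_x\rangle-\|\Theta_x\|^2\big),
\]
with $Y_x=0$ if $r_x=0$. Then
\[
\E Y_xY_y=r_xr_y\kappa_{xy},\qquad\text{where }\kappa_{xy}=\exp\Big(-4\sum_j(1-c_j(x,y))\Big).
\]
In particular, $\E(Y_x-Y_y)^2=(r_x-r_y)^2+2r_xr_y(1-\kappa_{xy})$. We have $d_0^2=(r_x-r_y)^2+2r_xr_y(1-c_0)$. The first constraint in (\ref{eq:cone}) gives $d_j^2\ge2r_xr_y(1-c_j)$. Since $1-e^{-4z}\le4z$ for $z\geq0$, and $1-e^{-4z}\ge z/3$ on $[0,2]$, it follows that
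\begin{equation}\label{eq:Y}
\frac13d_0(x,y)^2\le\E(Y_x-Y_y)^2\le4\sum_jd_j(x,y)^2 .
\end{equation}
This also holds when $r_x$ or $r_y$ is zero, in which case the middle term equals $d_0^2$.

Next fix $x$ with $r_x>0$, and consider the nodes $y$ with $r_y>0$. Let $j(y)$ be the least $j$ with $c_j(x,y)\ge1/2$, and set $j(y)=K-i+1$ if there is none. Then $\kappa_{xy}\le e^{-2j(y)}$. The second constraint in (\ref{eq:cone}) gives $\sum_yc_j(x,y)^2\le2^{i+j}k$, so at most $4\cdot2^{i+j}k$ nodes have $j(y)=j$. This count holds for $j=K-i+1$ too, because $n\le2^Kk$. Hence
\begin{equation}\label{eq:kappa}
\sum_y\kappa_{xy}\le4\cdot2^ik\sum_{j\ge0}(2/e^2)^j\le6\cdot2^ik .
\end{equation}

We now slice $Y$. For $u>0$ let $g_x=(1-u/Y_x)_+$, read as $0$ if $Y_x=0$. Let $\nu$ be the image of the law of $\gamma$ times the measure $12u\,du$, with $g=0$ discarded. Suppose $Y_x=a\le b=Y_y$ and $b>0$. Integration in $u$ gives
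\[
\int g_x\,12u\,du=2a^2,\qquad\int g_x^2\,12u\,du=a^2,\qquad\int(g_x-g_y)^2\,12u\,du=(b-a)^2\Big(1+\frac{2a}{b}\Big).
\]
The first identity gives the first part of (\ref{eq:size}), and the third, with (\ref{eq:Y}), gives (\ref{eq:dist}). The second and third imply $\int g_xg_y\,12u\,du\le ab$. Therefore
\[
\int\|g\|_1^2\,d\nu\le\sum_{x,y}r_xr_y\kappa_{xy}\le\sum_xr_x^2\sum_y\kappa_{xy},
\]
and (\ref{eq:kappa}) completes (\ref{eq:size}).

Finally, the restriction of $\nu$ to $\{g_z>0\}$ has mass $6r_z^2$. Under its normalization, $\gamma$ is Gaussian with mean $2\Theta_z$ and identity covariance, and $u$ has density $2u/Y_z^2$ on $(0,Y_z)$. To sample the process, draw a Poisson process from each of these restrictions and retain each $g$ with probability $1/|\supp g|$.
\end{proof}

The pieces from all blocks can be merged into one attack at a constant loss.

\begin{proposition}\label{prop:round}
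There is an absolute constant $c>0$ and a sampling procedure, running in expected polynomial time, that returns a sparse attack $\delta$ with $\delta^T\Sigma\delta\ge c\,\Val$ with probability at least $c\,\Val/(n^2A)$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:block} to each block of an optimal solution, obtaining measures $\nu_\beta$. Both $\cD$ and $\cE$ are nonnegative combinations of squared differences. Thus (\ref{eq:dist}) and Lemma \ref{lem:tangent}, with $t/36$ in place of $t$, give
\begin{equation}\label{eq:value}
\sum_\beta\alpha_\beta^2\int g^T\Sigma g\,d\nu_\beta\ge\frac{\Val}{3\cdot36^p}.
\end{equation}
Sample independent Poisson processes with intensities $\nu_\beta$. Replace each sampled $g$ by a set $T$ that contains each $x$ independently with probability $\alpha_\beta g_x$, and give $T$ a fair sign $\varepsilon_T$. The sets form a Poisson process, whose intensity we call $\Lambda$. By (\ref{eq:pack}) and (\ref{eq:size}),
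\[
\mu_x:=\Lambda\{T\ni x\}=2\sum_\beta\alpha_\beta X^{\beta,0}_{xx}\le2,\qquad\int|T|\,d\Lambda\le2k,\qquad\int|T|^2d\Lambda\le6k^2+2k .
\]
Let $S=\sum_T\varepsilon_T\one_T$. Then $B:=\E S^T\Sigma S=\int\one_T^T\Sigma\one_T\,d\Lambda$, which by Jensen's inequality is at least the left side of (\ref{eq:value}).

Set $s_x=S_x$ if $x$ lies in exactly one set and an independent coin of bias $e^{\mu_x-2}$ succeeds. Otherwise set $s_x=0$. We compute $\E s_xS_y$ by the Mecke formula \cite{lp}, which adds one signed set $T\ni y$ to an independent copy of the process. If $x\notin T$, then $\varepsilon_T$ is independent of $s_x$, and the contribution vanishes. If $x\in T$, then $\varepsilon_Ts_x$ equals $1$ with probability $e^{-\mu_x}e^{\mu_x-2}$ and equals $0$ otherwise. So
\[
\E s_xS_y=e^{-2}\Lambda\{T\ni x,y\}=e^{-2}\,\E S_xS_y .
\]
Hence $\E s^T\Sigma S=e^{-2}B$, and Cauchy-Schwarz gives $\E s^T\Sigma s\ge e^{-4}B\ge c_0\Val$ for an absolute $c_0>0$.

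Let $\omega=\max\{1,\|s\|_0/k\}^2$. Since $\E(\sum_T|T|)^2\le(2k)^2+8k^2$, we have $\E\omega\le13$. If $\|s\|_0\le k$, return $\delta=s$. Otherwise keep $k$ uniformly random nonzero entries of $s$. In both cases $\E[\delta\mid s]=s/\sqrt\omega$, so $\E[\omega\,\delta^T\Sigma\delta]\ge c_0\Val$. Outcomes with $\delta^T\Sigma\delta<c_0\Val/26$ contribute at most half of $c_0\Val$ to this expectation. Since $\omega\,\delta^T\Sigma\delta\le n^2A$ always, the claim follows with $c=c_0/26$.
\end{proof}

In particular $\Val\lesssim A$. Once we show that $\Val\gtrsim A/\rho$, repeating the procedure polynomially many times and keeping the best outcome proves Theorem \ref{thm:main}.

\subsection{Disagreement and Polarization-Disagreement}

There are two ways to build a feasible solution. The first starts from a fractional attack that is already smooth on the network, and applies to all three objectives.

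\begin{lem}\label{lem:smooth}
If $f\in\cB$ is nonnegative and $\cD(f)>0$, then $\Val\gtrsim\cD(f)^{p+1}/(K\cE(f))^p$.
\end{lem}
\begin{proof}
Let $f_i=[f]_{2^{-i}}^{2^{1-i}}$ for $1\le i<K$, and let $f_K=[f]_0^{2^{1-K}}$. Then $f=\sum_if_i$, $f_i\le2^{1-i}$, and $|\supp f_i|\le2^ik$. On any pair of nodes, the differences of the $f_i$ have the same sign, and two consecutive slabs carry at least half of the difference of $f$. Hence
\[
\sum_i\cE(f_i)\le\cE(f),\qquad\sum_i\cD(f_i)\ge\cD(f)/8 .
\]
Choose $t\in\mathcal T$ with $t^*/2<t\le t^*$, where $t^*=\cD(f)/(8K\cE(f))$. This is possible because $M\preceq N\preceq(1+\|L\|)M$. In block $\beta=(i,t)$, set $X^{\beta,j}=\frac12\alpha_\beta^{-2}f_if_i^T$ for all $j$, and leave the other blocks zero. Then (\ref{eq:cone}) holds. Since $\alpha_\beta X^{\beta,j}_{xx}\le f_i(x)$, so does (\ref{eq:pack}). The objective is at least
\[
\tfrac12\big((p+1)t^p\cD(f)/8-pt^{p+1}K\cE(f)\big)\ge t^p\cD(f)/16 .\qedhere
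\]
\end{proof}

The second construction starts from a function of low energy whose support may be very large. It finds a scale at which the function has cheap envelopes. Let $\Gamma=9(K+1)(1+\ln(K+1))$.

\begin{lem}\label{lem:env}
Let $F\in[0,1]^n$ with $\cE(F)>0$. There are $0\le i\le K$ and $\psi_0,\ldots,\psi_{K-i}\in[0,1]^n$ that satisfy (\ref{eq:intended}), are supported in $\supp F$, equal $1$ wherever $F=1$, and obey
\[
\sum_j\cE(\psi_j)\le\Gamma\,\cE(F).
\]
Moreover, if $i\ge1$, then $\|\psi_0\|^2\ge2^{i-1}k$.
\end{lem}
\begin{proof}
Let $z_0=1$. For $1\le j\le K+1$, let $z_j$ be the least $z\ge0$ with $|\{F>z\}|\le2^{j-1}k$. The $z_j$ are nonincreasing and $z_{K+1}=0$. For $0\le j\le K$, put $e_j=F^TN[F]_{z_{j+1}}^{z_j}$. On any pair of nodes, the difference of a slab has the same sign as that of $F$ and is no larger. Thus $e_j\ge0$, $\sum_je_j=\cE(F)$, and
\begin{equation}\label{eq:slab}
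\cE\big([F]_{z_{b+1}}^{z_a}\big)\le e_a+\cdots+e_b\qquad(a\le b).
\end{equation}
The numbers
\[
\xi_j=z_j-z_{j+1}-\frac1{3(K+1)}-\frac{e_j}{3\cE(F)}\qquad(0\le j\le K)
\]
sum to $1/3$. Let $i$ be the last index in $\{0,\ldots,K+1\}$ that minimizes $\xi_0+\cdots+\xi_{i-1}$. Then $i\le K$, and $\xi_i+\cdots+\xi_{i+j}>0$ for all $0\le j\le K-i$. Writing $R_j=z_i-z_{i+j+1}$, we get
\[
R_j\ge\frac{j+1}{3(K+1)},\qquad e_i+\cdots+e_{i+j}\le3\cE(F)R_j .
\]
Define $\psi_j=[F]_{z_{i+j+1}}^{z_i}/R_j$. By (\ref{eq:slab}),
\[
\cE(\psi_j)\le\frac{3\cE(F)}{R_j}\le\frac{9(K+1)}{j+1}\,\cE(F),
\]
and summing over $j$ gives the energy bound. The support of $\psi_j$ is $\{F>z_{i+j+1}\}$, which has at most $2^{i+j}k$ nodes. Since $1-\psi_j=\min\{1,(z_i-F)_+/R_j\}$, we have $\psi_j\ge\psi_0$, and $\psi_j=1$ on $\{F\ge z_i\}$. If $i\ge1$, this last set has more than $2^{i-1}k$ nodes, by the minimality of $z_i>0$.
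\end{proof}

Here $\psi_0$ alone may have $K$ times the energy of $F$. Using $\psi_0$ as its own envelope at every scale would then cost a factor of $K^2$. The wider envelopes have lower energy, and they replace the second factor of $K$ by a harmonic sum.

\begin{proposition}\label{prop:dis}
For disagreement and for polarization-disagreement, $\Val\gtrsim A/\Gamma$.
\end{proposition}
\begin{proof}
Let $s$ be an optimal sparse attack, and let $h=\Sigma s$. Since $\Sigma N\preceq I$ for these two objectives, $\cE(h)\le A$. By Cauchy-Schwarz, $z^Th\le A$ for every $z\in\cB$. We apply this to the entrywise products $z=\operatorname{sign}(h)\,|s|$ and $z=\operatorname{sign}(h)\,(W|s|)$. As $s^Th=A$, we obtain
\begin{equation}\label{eq:opt}
s_xh_x=|h_x|\ \text{ for }x\in\supp s,\qquad|s|^TW|h|\le A .
\end{equation}

\emph{Case 1: $s^TWh>A/2$.} This occurs only for disagreement, since $\Pi h=0$. The vector $f=Ps$ lies in $\cB$, and it has $\cD(f)=s^TPh>A/2$ and $\cE(f)=A$. One of $f_+,f_-$ therefore has $\cD\ge A/8$ and $\cE\le A$. Lemma \ref{lem:smooth} gives $\Val\gtrsim A/K$.

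\emph{Case 2: $s^TWh\le A/2$.} We first show that much of the value comes from accounts at which $h$ exceeds its local average. Let $S_\pm=\{x:s_x=\pm1\}$. By (\ref{eq:opt}),
\[
\sum_{x\in S_+}(Wh_+)_x+\sum_{x\in S_-}(Wh_-)_x=\frac{|s|^TW|h|+s^TWh}2\le\frac{3A}4,\qquad\sum_{x\in \supp s}|h_x|=A .
\]
Replacing $s$ by $-s$ if necessary, we may assume that $b=Wh_+$ satisfies $\sum_{x\in S_+}(h_x-b_x)\ge A/8$. Call $x\in S_+$ \emph{good} if $h_x>0$ and $b_x\le\frac{15}{16}h_x$. The other nodes of $S_+$ contribute at most $A/16$ to this sum, so
\[
\sum_{x\text{ good}}h_x\ge A/16 .
\]
Since $W$ is a contraction that commutes with $N$, we also have $\cE(b)\le\cE(h_+)\le A$.

Let $\eta=1/64$. For each integer power $\tau$ of $1+\eta$, let $S_\tau$ be the set of good nodes with $\tau\le h_x<(1+\eta)\tau$, and let $k_\tau=|S_\tau|$. We consider only levels with $k_\tau>0$. Then $\sum_\tau k_\tau\le k$ and $\sum_\tau\tau k_\tau\gtrsim A$. Define
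\[
F_\tau=\left[\frac{\min\{h-(1-\eta)\tau,\ (1+2\eta)\tau-h,\ (1-2\eta)\tau-b\}}{\eta\tau}\right]_0^1,\qquad U_\tau=\supp F_\tau .
\]
These functions have the following properties.
\begin{enumerate}
\item[(a)] $F_\tau=1$ on $S_\tau$, because $\frac{15}{16}(1+\eta)\le1-3\eta$.
\item[(b)] Each node lies in at most four of the sets $U_\tau$, because $(1+2\eta)/(1-\eta)<(1+\eta)^4$.
\item[(c)] Every $g$ supported in $U_\tau$ has $\cD(g)\ge\eta\|g\|^2$. Indeed $\one_{U_\tau}\le h_+/((1-\eta)\tau)$, so for $x\in U_\tau$ we have $(W\one_{U_\tau})_x\le(1-2\eta)/(1-\eta)\le1-\eta$. Hence $g^TWg\le(1-\eta)\|g\|^2$. In particular $\cE(F_\tau)>0$.
\item[(d)] $\sum_\tau\tau^2\cE(F_\tau)\lesssim A$. By (b), for each pair $x,y$ at most eight levels have $F_\tau(x)\ne F_\tau(y)$. For each of them, $\eta\tau|F_\tau(x)-F_\tau(y)|\le\max\{|h_x-h_y|,|b_x-b_y|\}$. Now use $\cE(h),\cE(b)\le A$.
\end{enumerate}
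By (d) and Cauchy-Schwarz,
\begin{equation}\label{eq:cap}
\sum_\tau\frac{k_\tau^2}{\cE(F_\tau)}\ge\frac{(\sum_\tau\tau k_\tau)^2}{\sum_\tau\tau^2\cE(F_\tau)}\gtrsim A .
\end{equation}

Fix $\tau$, and apply Lemma \ref{lem:env} to $F_\tau$ to get $i$ and $\psi_0,\psi_1,\ldots$. Put $\alpha=2^{-i}$, $\sigma=\|\psi_0\|^2$, and $Q=\Gamma\cE(F_\tau)$. By (a), $\sigma\ge k_\tau$. Treating $i=0$ and $i\ge1$ separately, we also get $\alpha\sigma\ge k_\tau/2$. By (c), $\eta\sigma\le\cD(\psi_0)\le\cE(\psi_0)\le Q$. Since also $\sigma\ge1$ and $Q\le\Gamma n(1+\|L\|)$, there is a $t\in\mathcal T$ with $\eta\sigma/(2Q)<t\le\eta\sigma/Q$. For each $j$, add
\[
\frac{k_\tau}{4\alpha\sigma}\,\psi_j\psi_j^T
\]
to the matrix $X^{(i,t),j}$. Do this for every $\tau$, starting from the zero solution.

The result satisfies (\ref{eq:cone}). Level $\tau$ adds at most $\frac14\one_{U_\tau}(x)$ to the first sum in (\ref{eq:pack}), and it adds $k_\tau/4$ to the second. So (\ref{eq:pack}) holds by (b). The contribution of level $\tau$ to the objective is at least
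\[
\frac{\alpha k_\tau}{4\sigma}\,(2t\eta\sigma-t^2Q)\ \ge\ \frac{\alpha k_\tau}{4\sigma}\cdot\frac{\eta^2\sigma^2}{2Q}\ \ge\ \frac{\eta^2k_\tau^2}{16\,\Gamma\,\cE(F_\tau)} .
\]
Summing over $\tau$ and using (\ref{eq:cap}) completes the proof.
\end{proof}

The two cases describe two ways in which a network can be vulnerable. In the first, the attack shifts whole communities, and the disagreement appears between them. In the second, it shifts groups that are poorly connected to the rest of their own community.

\subsection{Polarization}

For polarization we smooth the optimal attack with the heat flow.

\begin{proposition}\label{prop:pol}
For polarization, $\Val\gtrsim A/(K^2\log n)$.
\end{proposition}
\begin{proof}
Choose a nonnegative $s\in\cB$ with $s^T\Sigma s\ge A/4$. Let $\zeta$ be the spectral measure of $s-\Pi s$ with respect to $N$, so that $s^T\Sigma s=\int x^{-2}d\zeta(x)$. It has mass at most $n$, and it is supported on $x\ge x_0$, where $x_0\ge1$ is the least eigenvalue of $N$ on $\one^\perp$. An eigenvector for $x_0$ with unit $\ell_1$ norm lies in $\cB$, so $A\ge1/(nx_0^2)$. Therefore the range $x>4nx_0$ contributes at most $A/16$ to the integral. Some interval $[y,2y]$ must then have $\zeta([y,2y])/y^2\gtrsim A/\log n$.

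Let $V(u)=u^2\int e^{-2ux}d\zeta(x)$. This tends to zero as $u\to0$ and as $u\to\infty$, and $V(1/y)\gtrsim A/\log n$. Let $u$ maximize $V$, and put $f=e^{-uN}s$, a nonnegative vector in $\cB$. The equation $V'(u)=0$ says that $\cD(f)=u\cE(f)$. Hence $\cD(f)^3/\cE(f)^2=V(u)$, and Lemma \ref{lem:smooth} applies.
\end{proof}

\section{Hardness of Approximation}\label{sec:hard}

For a weighted graph $H$, let $e(u,v)$ be its edge weights, normalized to a probability distribution on ordered pairs. Let $\pi(u)=\sum_ve(u,v)$ and $\Phi(S)=e(S,S^c)/\pi(S)$. The Small-Set Expansion Hypothesis \cite{rs} states that for every $\eta>0$ there is a $\mu>0$ for which the following is $\mathsf{NP}$-hard: distinguish graphs in which some set of measure $\mu$ has $\Phi\le\eta$ from graphs in which all such sets have $\Phi\ge1-\eta$. A problem is \emph{SSE-hard} if this hypothesis implies that it is $\mathsf{NP}$-hard. We use the main theorem of \cite{rstul}.

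\begin{thm}[Raghavendra, Steurer, and Tulsiani]\label{thm:rst}
For all $q\in\mathbb N$ and $\epsilon,\gamma>0$, it is SSE-hard to distinguish the following cases.
\begin{itemize}
\item Yes: $H$ has $q$ disjoint sets, each with $\pi(S)=1/q$ and $\Phi(S)\le\epsilon+o(\epsilon)$.
\item No: every $S$ has $\Phi(S)\ge\Psi_\epsilon(\pi(S))-\gamma/\pi(S)$.
\end{itemize}
Here $\Psi_\epsilon(\mu)=\Pr[Z'\le\theta\mid Z>\theta]$, where $Z,Z'$ are standard Gaussians with correlation $1-\epsilon/2$, and $\Pr[Z>\theta]=\mu$.
\end{thm}

As $\epsilon\to0$, we have $\Psi_\epsilon(\mu)\sim\sqrt\epsilon\,e^{-\theta^2/2}/(2\pi\mu)$, uniformly on compact ranges of $\mu$; the $\pi$ in this formula is the usual constant. For $\mu\le1/4$ this is $\gtrsim\sqrt{\epsilon\log(1/\mu)}$. So for large $q$ we may choose $\epsilon$, and then $\gamma$, such that the Yes sets have $\Phi\le2\epsilon$, while in the No case
\begin{equation}\label{eq:no}
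\Phi(S)\gtrsim\sqrt{\epsilon\log q}\qquad\text{whenever }q^{-3}\le\pi(S)\le q^{-1/2}.
\end{equation}

\begin{thm}\label{thm:hard}
There is a constant $c>0$ such that the following holds for all large $q$. On instances with $q/2\le n/k\le q$, it is SSE-hard to approximate $\OPT(0)$ within $c\log q$ for disagreement and for polarization-disagreement, and within $c\log^2q$ for polarization.
\end{thm}
\begin{proof}
Given $H$, let $Z=q^3|V(H)|$ and $k=2Z/q$. Replace each vertex $u$ by a cloud of $n_u=\lceil Z\pi(u)\rceil$ nodes, so that $Z\le n\le Z(1+q^{-3})$. The network is the sum of three weighted graphs:
\begin{itemize}
\item weight $Ze(u,v)/(\epsilon n_un_v)$ on each pair of nodes in distinct clouds $u,v$;
\item weight $q/n_u$ on each pair of nodes inside cloud $u$;
\item weight $1/n$ on every pair of nodes.
\end{itemize}
Let $L_1$ be the Laplacian of the first graph, whose degrees are at most $1/\epsilon$. Because of the third graph, all eigenvalues of $L$ on $\one^\perp$ are at least $1$. Hence disagreement and polarization-disagreement agree within a factor of two. As $\OPT(0)\le A\le4\,\OPT(0)$, it suffices to exhibit a gap in $A$.

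\emph{Yes case.} Let $S$ be the union of the clouds of one Yes set. Then $k/2\le|S|\le k$ and $\one_S^TL\one_S\le3|S|$. The centered vector $\one_S-\Pi\one_S$ has squared norm at least $|S|/2$ and Rayleigh quotient at most $6$. Jensen's inequality gives $A\gtrsim k$ for every objective.

\emph{No case.} It suffices to show that $s^TPs\lesssim k/\log q$ and $\|Ps\|^2\lesssim k/\log^2q$ for all nonnegative $s\in\cB$. The Laplacian preserves the space of vectors that are constant on clouds, and it is at least $qI$ on the orthogonal complement. The component of $s$ in that complement contributes at most $k/q$ to either quantity. So we may assume that $s$ is constant on clouds. Then $f=Ps\in\cB$ is nonnegative and constant on clouds, and
\[
a:=s^Tf=\|f\|^2+f^TLf .
\]

Let $\tau_1=2/\sqrt q$, and let $\tau_2\ge\tau_1$ be minimal with $|\{f>\tau_2\}|\le2Z/q^3$. Put $g=[f]_{\tau_1}^{\tau_2}$. Each nonempty set $U=\{g>z\}$ with $z\geq0$ is a union of clouds, and $2Z/q^3<|U|\le k/\tau_1=Z/\sqrt q$. The corresponding vertex set of $H$ has measure between $|U|/(2Z)$ and $|U|/Z$. By (\ref{eq:no}),
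\[
\one_U^TL_1\one_U\gtrsim|U|\sqrt{(\log q)/\epsilon}.
\]
Cheeger's inequality \cite{chung} says that if all such level sets have cut weight at least $\phi|U|$, in a graph of maximum degree $\Delta$, then the energy of $g$ is at least $\phi^2\|g\|^2/(2\Delta)$. With $\Delta\le1/\epsilon$ this gives
\[
\|g\|^2\log q\lesssim g^TL_1g\le f^TLf\le a .
\]
The remainder $r=f-g$ satisfies $0\le r\le f\le 1$, and $r\le\tau_1$ outside a set of at most $k/q^2$ nodes. So both $s^Tr$ and $\|r\|^2$ are $O(k/\sqrt q)$. It follows that
\[
a=s^Tr+s^Tg\lesssim k/\sqrt q+\sqrt{ka/\log q},
\]
which gives $a\lesssim k/\log q$. Then $\|f\|^2\le2\|g\|^2+2\|r\|^2\lesssim k/\log^2q$.
\end{proof}

\section{Defending the Network}\label{sec:defense}

We now let a defender move first. The defender is given $m$ candidate pairs of nodes and a budget $b>0$, and adds weights $u$ from the simplex $\mathcal U=\{u\in\mathbb{R}^m_{\ge0}:\sum_eu_e\le b\}$. Let $L_u$ be the resulting Laplacian. Fix $s^0$ and $k$, and put
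\[
C_s(u)=s^T\big((I+L_u)^{-1}-\Pi\big)s,\qquad C(u)=\max\{C_s(u):s\in[0,1]^n,\ \|s-s^0\|_0\le k\}.
\]
Thus $C(u)$ is the polarization-disagreement index after the adversary's best response. It is SSE-hard even to evaluate $C$ within a constant factor, but approximate best responses are enough to optimize it.

\begin{thm}
There is a randomized polynomial-time algorithm that, with high probability, finds $u\in\mathcal U$ with $C(u)\le O(K\log2K)\cdot\min_{\mathcal U}C$.
\end{thm}
\begin{proof}
Each $C_s$ is convex in $u$, as observed in \cite{mmt}. Let $u^*$ minimize $C$, and let $\mathcal U'=(u^*+\mathcal U)/2$. Every $u\in\mathcal U'$ has $I+L_u\succeq(I+L_{u^*})/2$, and hence $C(u)\le2C(u^*)$. The volume of $\mathcal U'$ is $(b/2)^m/m!$.

Run the ellipsoid method from the ball of radius $b$. If the current center is outside $\mathcal U$, cut with a violated constraint. At a center $u_i\in\mathcal U$, use Theorem \ref{thm:main} to find a feasible $s_i$ with $C(u_i)\le18\rho\,C_{s_i}(u_i)$, and cut with the gradient of $C_{s_i}$ at $u_i$. Such a cut removes only points $u$ with $C(u)\ge C_{s_i}(u)\geq C_{s_i}(u_i)$. If the gradient vanishes, then $C_{s_i}(u_i)\le C(u^*)$, and we stop.

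Otherwise, after polynomially many steps the ellipsoid has smaller volume than $\mathcal U'$, so a gradient cut has removed a point of $\mathcal U'$. In either case some $i$ has $C_{s_i}(u_i)\le2C(u^*)$. Return the center that minimizes $C_{s_i}(u_i)$.
\end{proof}

\section{Discussion and Open Problems}

An adversary who controls only $k$ accounts, and who sees no opinions, can efficiently come within a nearly logarithmic factor of the most disagreement that any $k$ accounts could cause. Under the Small-Set Expansion Hypothesis, seeing the opinions would improve this worst-case factor by at most $O(\log K)$.

Two quantitative gaps remain. The factor $\log K$ for disagreement comes from the harmonic sum in Lemma \ref{lem:env}, and we do not know whether it is necessary. For polarization, the bounds differ by the factor $\log n$ lost in choosing a single time for the heat flow. Also, our guarantees concern the total discord after the attack. They do not approximate the increase in discord when that increase is small compared with the initial value.

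The proof uses the symmetry of the network, and it uses the freedom to move an attack from one account to another. It therefore does not cover the directed graphs or the mixed-graph objectives proposed in \cite{gkt}, or a defender who makes individual accounts more expensive to capture. Whether polylogarithmic approximation is possible in these settings is open.

\end{document}
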